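\documentclass[journal]{IEEEtran}
\usepackage{cite,mdframed,amsmath,amssymb,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\PPP}{\mathbf P}
\newcommand{\Sscr}{\mathscr S}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\begin{document}
\title{Saturating PI Control of Stable Multivariable Nonlinear Systems: Necessary and Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly when a PI controller with saturating integrators can regulate a stable nonlinear plant with $m$ inputs and $m$ outputs, globally and within hard input limits. The designer knows a compact set containing the Jacobians of the steady-state input-output map. We prove that the loops associated with a gain matrix $K$ can be tuned to achieve regulation if and only if $KA$ is a P-matrix for every $A$ in this set. No monotonicity or contraction is needed, the tuning rule is explicit, and the convergence is exponential. If the Jacobian is known up to entrywise bounds, then a suitable controller exists if and only if no matrix within the bounds is singular. Thus the classical determinant condition, which is necessary for robust integral control of linear plants, is sufficient for global constrained regulation of nonlinear plants. Our rule spreads the gains exponentially in $m$. We show that independent loops cannot avoid this, and that for entrywise bounds a dead zone removes it. Finally, one controller that needs no tuning regulates a given plant, for all saturation limits, if and only if the steady-state map is a P-function.
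\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{ntegral} control is popular because it asks for very little knowledge of the plant. For a stable linear plant with one input and one output, it is enough to know the sign of the steady-state gain and to use a small controller gain. For multivariable linear plants, the corresponding theory is due to Davison \cite{Davison} and Morari \cite{Morari}. It contains a basic obstruction: an uncertain plant cannot be regulated by one linear controller with integral action if the determinant of its steady-state gain matrix may vanish or change sign \cite{Morari,GMH}. If the loops are decentralized and may fail, then all the principal minors matter \cite{GMH,Campo,Gundes}. Stability for all ratios of the loop gains leads to D-stability, see \cite{Casasanta} for recent work.

For nonlinear plants, the available conditions are much stronger than these obstructions. Desoer and Lin \cite{Desoer} assume that the steady-state input-output map is strongly monotone. Simpson-Porco \cite{SP} relaxes this to contraction of the reduced dynamics in some norm, and gives LMI tests for uncertain plants. Sufficient conditions for decentralized loops are in \cite{Su}. Exact gain regions have recently been found for certain first and second order uncertain systems \cite{Zhao,ZZG}. These works do not treat input limits.

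Input limits bring the danger of windup. Lorenzetti and Weiss \cite{LW} prevent it with a \emph{saturating integrator}, whose state cannot leave a prescribed interval. For a stable single-input single-output nonlinear plant with an increasing steady-state map, they prove regulation for small gains, and globally so if the plant is input-to-state stable. The multivariable extensions \cite{LW2,SP2} allow general convex input sets, but they rely on strong monotonicity, possibly after a static change of the input. Other results concern linear plants with input nonlinearities \cite{Guiver} or networks with a special sign structure \cite{Agner}. It has remained unclear what the true multivariable counterpart of an increasing steady-state map is, and how much uncertainty saturating PI control can tolerate.

This paper answers both questions for square plants with independent limits on the inputs. Our main results, Theorems \ref{thm:stab} and \ref{thm:iff}, show that the exact condition is positivity of all the principal minors of $KG'(u)$, where $G$ is the steady-state map and $K$ is the gain matrix. If the condition fails for an admissible Jacobian, then some admissible plant locks up at the input limits, whatever the loop gains are. If it holds, then an explicit choice of the gains gives global asymptotic stability with exponential convergence. For entrywise uncertainty, the condition reduces to the determinant obstruction of Morari (Corollary \ref{cor:det}). In this case nonlinearity and saturation add no obstruction to the linear one.

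Several ingredients are classical. Stabilization of a matrix by strongly separated diagonal gains is due to Fisher and Fuller \cite{FF}, and McFadden \cite{McFadden} used separated speeds to study price adjustment under the same condition on the minors. The link between P-matrices and uniqueness of constrained equilibria goes back to \cite{STW,GN,MR}. The link with nonsingular interval matrices is due to Rohn \cite{Rohn}. For linear plants without saturation, Corollary \ref{cor:det} could be obtained by combining \cite{FF} and \cite{Rohn}. What we add is a global theory for nonlinear dynamic plants with saturating integrators. There the vector field is discontinuous, the set of saturated loops keeps changing, and the speed of an integrator is not bounded by a multiple of its distance from equilibrium. The main tool is a nonsmooth Lyapunov function that dissipates the total variation of the integrator states.

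Section \ref{sec:cl} describes the control system. Section \ref{sec:form} states the assumptions and splits the system into nested time scales. Section \ref{sec:stab} contains the stability analysis and the necessary and sufficient conditions. Section \ref{sec:gains} examines the separation of the gains, and gives a controller with a single gain and a controller without tuning. Section \ref{sec:ex} presents three examples.

\section{The closed-loop system}\label{sec:cl}

We consider a plant $\PPP$ of the form
\begin{equation}\label{eq:P}
 \dot x=f(x,u),\qquad y=g(x),
\end{equation}
with $f\in C^1(\R^n\times\R^m;\R^n)$ and $g\in C^1(\R^n;\R^m)$. Constant disturbances are included in $f$ and $g$. The output should track a constant reference $r\in\R^m$, while the input stays at all times in the box
$$U=[a_1,b_1]\times\dots\times[a_m,b_m],\qquad a_j<b_j .$$

\textbf{Notation.} We write $|\cdot|$ for the maximum norm and for the induced matrix norm. The projection of $\R$ onto $[a_j,b_j]$ is $\sat_j$, and $\sat:\R^m\to U$ acts componentwise. We set $\sgn0=0$, and a maximum or sum over an empty index set is $0$.

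Each channel has a saturating integrator as in \cite{LW}. It is defined, for $v\in[a_j,b_j]$ and $w\in\R$, by
$$\Sscr_j(v,w)=\begin{cases}0&\text{if }v=a_j\text{ and }w<0,\\ 0&\text{if }v=b_j\text{ and }w>0,\\ w&\text{otherwise.}\end{cases}$$
We use three properties, which are immediate from this formula.
\begin{itemize}
\item[(S1)] $\Sscr_j(v,\cdot)$ is positively homogeneous and 1-Lipschitz.
\item[(S2)] $\Sscr_j(v,w)=0$ iff $(v'-v)w\le0$ for all $v'\in[a_j,b_j]$, iff $v=\sat_j(v+w)$.
\item[(S3)] $\Sscr_j(v,w)=w$ if $(v'-v)w>0$ for some $v'\in[a_j,b_j]$.
\end{itemize}

The controller has a gain matrix $K\in\R^{m\times m}$, loop gains $k_1,\dots,k_m>0$ and a given proportional constant $\tau_p\ge0$. The closed-loop system, with state $(x,v)\in\R^n\times U$, is
\begin{equation}\label{eq:cl}
\begin{gathered}
 \dot x=f(x,u),\qquad e=K(r-g(x)),\\
 \dot v_j=\Sscr_j(v_j,k_je_j),\qquad u_j=\sat_j(v_j+\tau_pk_je_j),
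\end{gathered}
\end{equation}
where $j=1,\dots,m$. For $K=I$, the controller consists of $m$ independent PI loops. Unlike in \cite{LW}, the sum of the P and I terms is also saturated, so that $u(t)\in U$ during transients too.

The system \eqref{eq:cl} is a locally Lipschitz differential equation constrained by the normal cone of the convex set $\R^n\times U$. Hence, for each initial state it has a unique maximal solution, which is locally Lipschitz and satisfies \eqref{eq:cl} almost everywhere, see \cite[Ch.~III]{Brezis} and, for $m=1$, \cite{LW}. The same is true if the gains are continuous functions of time. At almost every time, either $u_j=v_j$ or $\dot v_j=k_je_j$, and therefore
\begin{equation}\label{eq:uv}
 |u-v|\le\tau_p|\dot v| .
\end{equation}

Informally, our main result says that the only obstacle to regulation is static. If no admissible plant can lock up at the input limits, then the gains can be chosen so that every trajectory converges to the desired equilibrium.

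\section{Formulation as a multiple time-scale model}\label{sec:form}

The following two assumptions express the stability of the plant. They are in force throughout the paper.

\begin{mdframed}
\begin{assumption}\label{as:1}
For every constant input $u\in U$, the plant has an equilibrium $\Xi(u)$ that attracts all its trajectories, and $\frac{\partial f}{\partial x}(\Xi(u),u)$ is a Hurwitz matrix.
\end{assumption}
\end{mdframed}

\begin{mdframed}
\begin{assumption}\label{as:2}
There is a closed ball $B\subset\R^n$ such that, for every initial state and every measurable input with values in $U$, the trajectory of \eqref{eq:P} exists for all $t\ge0$ and lies in $B$ for all large $t$.
\end{assumption}
\end{mdframed}

Assumption \ref{as:2} holds for every input-to-state stable plant, and it implies that the solutions of \eqref{eq:cl} exist for all $t\ge0$. By the implicit function theorem and the uniqueness of the equilibrium, $\Xi$ extends to a $C^1$ function near $U$. We enlarge $B$ so that its interior contains $\Xi(U)$. The \emph{steady-state map} is $G(u)=g(\Xi(u))$, and $G'$ denotes its Jacobian.

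We say that \eqref{eq:cl} \emph{regulates} if, for every $u_r\in U$ and $r=G(u_r)$, the point $(\Xi(u_r),u_r)$ is a globally asymptotically stable equilibrium. Then $y(t)\to r$ from every initial state.

Let $\A\subset\R^{m\times m}$ be nonempty and compact. A plant, of any order $n$, is \emph{admissible} for $\A$ if it satisfies the two assumptions and $G'(u)\in\A$ for all $u\in U$. We call $K$ a \emph{regulating gain} for $\A$ if for each admissible plant there is $\kappa>0$ such that \eqref{eq:cl} regulates whenever $k_1=\dots=k_m\in(0,\kappa]$. Thus $K$ is common to all the plants, and only a scalar gain is adapted to their speed.

A square matrix $M$ is a \emph{P-matrix} if all its principal minors are positive. A map $H:U\to\R^m$ is a \emph{P-function} if for all $u\ne u'$ in $U$ there is an index $i$ with
$$(u_i-u_i')(H_i(u)-H_i(u'))>0 .$$
We need two published facts. First, $M$ is a P-matrix iff $u\mapsto Mu$ is a P-function on $\R^m$ \cite{FP}. Second, if $H$ is $C^1$ near a box and $H'$ is a P-matrix at each point of the box, then $H$ is a P-function on the box \cite{GN,MR}.

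For a compact set $\M$ of P-matrices, define
\begin{equation}\label{eq:mu}
\begin{gathered}
 \mu=\inf_{M\in\M,\ |d|=1}\ \max_{i:\,d_i\ne0}\ \sgn(d_i)(Md)_i,\\
 L=\max_{M\in\M}|M|,\qquad \chi=L/\mu .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:GN}
We have $0<\mu\le L$. If $H$ is $C^1$ near $U$ and $H'(u)\in\M$ for all $u\in U$, then $H$ is $L$-Lipschitz on $U$, and for all $u,u'\in U$ with $d=u-u'\ne0$,
\begin{equation}\label{eq:Pmu}
 \max_{i:\,d_i\ne0}\ \sgn(d_i)\big(H_i(u)-H_i(u')\big)\ge\mu|d| .
\end{equation}
\end{lemma}

\begin{IEEEproof}
By compactness, $\max_id_i(Md)_i\ge c>0$ for all $M\in\M$ and $|d|=1$. Since $|d_i|\le1$, this gives $\mu\ge c$. The bound $\mu\le L$ and the Lipschitz property are clear.

Fix $u\ne u'$, an index $j$ with $|d_j|=|d|$, and $\mu'\in(0,\mu)$. Define the matrix $E$ by $(Eh)_i=\sgn(d_i)\sgn(d_j)h_j$. Then $|E|\le1$, so by \eqref{eq:mu} the matrix $M-\mu'E$ is a P-matrix for every $M\in\M$. Hence $u\mapsto H(u)-\mu'Eu$ is a P-function. Since $(Ed)_i=\sgn(d_i)|d|$, the left side of \eqref{eq:Pmu} exceeds $\mu'|d|$. Now let $\mu'\to\mu$.
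\end{IEEEproof}

For $m=1$, \eqref{eq:Pmu} is the monotonicity assumption of \cite{LW}.

From now on, $H=KG$ and $\rho=Kr$. Think of loop $1$ as the fastest and of loop $m$ as the slowest. For $v\in U$ and $0\le j\le m$, we look for the point $p\in U$ at which the first $j$ loops have settled while the others are frozen:
\begin{equation}\label{eq:pj}
\begin{aligned}
 \Sscr_i\big(p_i,\rho_i-H_i(p)\big)&=0&&(i\le j),\\
 p_l&=v_l&&(l>j).
\end{aligned}
\end{equation}
We denote it by $p^j(v)$. Thus $p^0(v)=v$, while $u^*:=p^m(v)$ does not depend on $v$. For $1\le j\le m$, we introduce the following functions of $v$:
\begin{equation}\label{eq:z}
\begin{aligned}
 z_j&=|v_j-p^j_j(v)|,& s_j&=\sgn(v_j-p^j_j(v)),\\
 \xi_j&=|p^{j-1}(v)-p^j(v)|,& \eta_j&=\rho_j-H_j(p^{j-1}(v)).
\end{aligned}
\end{equation}
Here $z_j$ is the distance of integrator $j$ from its current target, and $\eta_j$ is the error that it would see if the plant and the faster loops had settled.

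\begin{lemma}\label{lem:nest}
Let $H$ be a continuous P-function on $U$. Then \eqref{eq:pj} has a unique solution $p^j(v)$, which is a continuous function of $(v_{j+1},\dots,v_m)$. Moreover:
\begin{itemize}
\item[a.] If $z_j=0$, then $\xi_j=0$ and $\Sscr_j(v_j,\eta_j)=0$. If $z_j>0$, then $s_j\eta_j<0$.
\item[b.] If $H$ is $L$-Lipschitz and satisfies \eqref{eq:Pmu}, then
\begin{gather}
 s_j\eta_j\le-\mu\xi_j,\qquad z_j\le\xi_j\le\chi z_j,\label{eq:sign}\\
 |p^j(v)-p^j(v')|\le\chi\max_{l>j}|v_l-v'_l| .\label{eq:lip}
\end{gather}
\end{itemize}
\end{lemma}

\begin{IEEEproof}
By (S2), the first line of \eqref{eq:pj} is the fixed point equation $p_i=\sat_i(p_i+\rho_i-H_i(p))$, $i\le j$. Brouwer's theorem gives a solution. If two points $p,q\in U$ both satisfy the $i$-th equation, then adding the two inequalities from (S2) yields
\begin{equation}\label{eq:VI}
 (p_i-q_i)\big(H_i(p)-H_i(q)\big)\le0 .
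\end{equation}
Uniqueness follows because $H$ is a P-function. Continuity follows because the graph of $p^j$ is closed and $U$ is compact.

Put $p=p^{j-1}(v)$ and $q=p^j(v)$. These points agree in the coordinates $l>j$, and \eqref{eq:VI} holds for $i<j$. So if $p\ne q$, the index in the definition of a P-function must be $j$. Since $p_j=v_j$, this means that $z_j>0$ and $s_j(H_j(p)-H_j(q))>0$. By (S2) at $q$, we also have $s_j(\rho_j-H_j(q))\le0$. Therefore
$$s_j\eta_j\le-s_j\big(H_j(p)-H_j(q)\big)<0 .$$
Under \eqref{eq:Pmu}, the middle expression is at most $-\mu\xi_j$. If $p=q$, then $z_j=0$ and $p$ satisfies the $j$-th equation. This proves part a and the first inequality in \eqref{eq:sign}.

For \eqref{eq:lip}, put $p=p^j(v)$, $q=p^j(v')$ and $h=\max_{l>j}|v_l-v_l'|$. Let $\hat p$ have the first $j$ coordinates of $p$ and the remaining coordinates of $q$, so that $|\hat p-p|=h$. If $\hat p\ne q$, then \eqref{eq:Pmu} gives an index $i\le j$ for which, using \eqref{eq:VI},
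\begin{align*}
 \mu|\hat p-q|&\le\sgn(p_i-q_i)\big(H_i(\hat p)-H_i(q)\big)\\
 &\le|H_i(\hat p)-H_i(p)|\le Lh .
\end{align*}
As $\chi\ge1$, we obtain \eqref{eq:lip}. By uniqueness, $p^j(v)=p^{j-1}(p^j(v))$. So \eqref{eq:lip}, for the index $j-1$ and $v'=p^j(v)$, gives $\xi_j\le\chi z_j$. The bound $z_j\le\xi_j$ is obvious.
\end{IEEEproof}

\section{Stability analysis via nested time scales}\label{sec:stab}

In the first three subsections we assume that $KG'(u)\in\M$ for all $u\in U$, where $\M$ is a compact set of P-matrices. We estimate the integrators and the plant separately, and then we combine the estimates.

\subsection{The slow dynamics: the integrators}

We require the gains to decrease geometrically:
\begin{equation}\label{eq:theta}
 0<k_{j+1}\le\theta k_j\quad(1\le j<m),\qquad \theta=\frac1{21\chi^2}.
\end{equation}
Our Lyapunov function for the integrators is
$$V(v)=2\sum_{j=1}^m\beta_jz_j(v),\qquad \beta_j=(1+2\chi)^{j-1}.$$
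We have $|v-u^*|\le\sum_j\xi_j$ and $p^j(u^*)=u^*$. Hence \eqref{eq:sign} and \eqref{eq:lip} give
\begin{equation}\label{eq:Vbounds}
 \frac2\chi|v-u^*|\le V(v)\le2(1+\chi)\Big(\sum_j\beta_j\Big)|v-u^*| .
\end{equation}

\begin{proposition}\label{prop:V}
Assume \eqref{eq:theta} and put $\omega=|K(y-G(v))|$. Along every trajectory of \eqref{eq:cl}, almost everywhere,
\begin{equation}\label{eq:Vdot}
 \dot V\le-\frac{\mu k_m}4V-|\dot v|+\frac72k_1\omega .
\end{equation}
\end{proposition}

\begin{IEEEproof}
Put $\delta_j=e_j-\eta_j$. Since $|v-p^{j-1}(v)|\le\sum_{i<j}\xi_i$,
\begin{equation}\label{eq:delta}
 |\delta_j|\le\omega+L\sum_{i<j}\xi_i .
\end{equation}
The functions $v_j$, $z_j$ and $q_j=p^j_j(v)$ are locally Lipschitz in time. Consider a time at which all of them are differentiable and \eqref{eq:cl} holds. By \eqref{eq:lip}, $|\dot q_j|\le\chi\sum_{l>j}|\dot v_l|$. We claim that
\begin{equation}\label{eq:key}
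 2\dot z_j+|\dot v_j|\le k_j\big(3|\delta_j|-\mu\xi_j\big)+2\chi\sum_{l>j}|\dot v_l| .
\end{equation}

Suppose first that $z_j=0$. Then $\dot z_j=0$, because $z_j$ is at a minimum. By Lemma \ref{lem:nest}a and (S1), we have $\xi_j=0$ and $|\dot v_j|\le k_j|\delta_j|$. So \eqref{eq:key} holds.

Suppose now that $z_j>0$. Then $\dot z_j\le s_j\dot v_j+|\dot q_j|$, and \eqref{eq:sign} gives $s_je_j\le|\delta_j|-\mu\xi_j$. If $s_je_j<0$, then $e_j$ points from $v_j$ towards $q_j\in[a_j,b_j]$. By (S3), $\dot v_j=k_je_j$, so that
$$2s_j\dot v_j+|\dot v_j|=k_js_je_j\le k_j(|\delta_j|-\mu\xi_j).$$
If $s_je_j\ge0$, then $|\dot v_j|\le k_js_je_j$, so that
$$2s_j\dot v_j+|\dot v_j|\le3k_js_je_j\le3k_j(|\delta_j|-\mu\xi_j).$$
In both cases \eqref{eq:key} follows.

Multiply \eqref{eq:key} by $\beta_j$ and sum over $j$. The weights satisfy $2\chi\sum_{j<l}\beta_j=\beta_l-1$. With $c_j=\beta_jk_j$, we get
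$$\dot V\le-\sum_l|\dot v_l|+\sum_jc_j\big(3|\delta_j|-\mu\xi_j\big).$$
Since $(1+2\chi)(1+6\chi)\le21\chi^2$, \eqref{eq:theta} implies that $c_{j+1}\le c_j/(1+6\chi)$. Hence $\sum_{j>i}c_j\le c_i/(6\chi)$ and $\sum_jc_j\le\frac76k_1$. Using \eqref{eq:delta},
$$3\sum_jc_j|\delta_j|\le\frac72k_1\omega+\frac\mu2\sum_ic_i\xi_i .$$
Finally, $\sum_ic_i\xi_i\ge k_m\sum_i\beta_iz_i=k_mV/2$.
\end{IEEEproof}

\subsection{The fast dynamics: the plant}

The plant lags behind its steady state by an amount that is controlled by the variation of the input. The next lemma uses only Assumptions \ref{as:1} and \ref{as:2}. It is proved in Appendix \ref{app:A}.

\begin{lemma}\label{lem:lag}
There are $\lambda,\ell_0,C_0>0$ with the following property. Let $u,v:[t_0,t]\to U$, with $u$ continuous and $v$ Lipschitz. If a trajectory $x$ of \eqref{eq:P} with input $u$ stays in $B$ on $[t_0,t]$, then $\zeta=|x-\Xi(v)|$ satisfies
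\begin{multline}\label{eq:lag}
 \zeta(t)\le C_0\ee^{-\lambda(t-t_0)}\zeta(t_0)\\
 +\ell_0\int_{t_0}^t\ee^{-\lambda(t-s)}\big(|\dot v(s)|+|u(s)-v(s)|\big)\dd s .
\end{multline}
\end{lemma}

Let $L_g>0$ be a Lipschitz constant of $Kg$ on $B$, and put $\ell=L_g\ell_0(1+\tau_p)$. Along a trajectory of \eqref{eq:cl}, define $W$ by
\begin{equation}\label{eq:W}
 \dot W=-\lambda W+\ell|\dot v|,\qquad W(t_0)=L_gC_0\zeta(t_0).
\end{equation}
By \eqref{eq:uv} and \eqref{eq:lag}, as long as $x$ stays in $B$ we have
\begin{equation}\label{eq:omega}
 \omega\le L_g\zeta\le W .
\end{equation}

\subsection{Stability of the closed-loop system}

\begin{theorem}\label{thm:stab}
Assume that $KG'(u)\in\M$ for all $u\in U$, where $\M$ is a compact set of P-matrices. Let the gains satisfy \eqref{eq:theta} and
$$0<k_1\le\kappa:=\frac\lambda{7\ell}.$$
Then for every $r\in\R^m$, the point $(\Xi(u^*),u^*)$ is a globally asymptotically stable equilibrium of \eqref{eq:cl}. If $r=G(u_r)$ with $u_r\in U$, then $u^*=u_r$, so that \eqref{eq:cl} regulates.

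Moreover, let $\Delta=|x-\Xi(u^*)|+|v-u^*|$. There is a constant $C$, independent of $r$ and of the loop gains, such that
\begin{equation}\label{eq:exp}
 \Delta(t)\le C\ee^{-\gamma(t-t_0)}\Delta(t_0),\quad \gamma=\min\Big\{\frac{\mu k_m}4,\frac\lambda2\Big\},
\end{equation}
whenever $x$ stays in $B$ on $[t_0,t]$. In particular, every trajectory converges at the exponential rate $\gamma$.
\end{theorem}

\begin{IEEEproof}
By \eqref{eq:pj}, (S1) and (S2), the point $(\Xi(u^*),u^*)$ is an equilibrium. If $r=G(u_r)$, then $u_r$ solves \eqref{eq:pj} for $j=m$, so $u^*=u_r$.

Put $\nu=V+W/\ell$. When we add \eqref{eq:Vdot} and \eqref{eq:W} divided by $\ell$, the terms $|\dot v|$ cancel. By \eqref{eq:omega},
$$\dot\nu\le-\frac{\mu k_m}4V-\Big(\lambda-\frac72k_1\ell\Big)\frac W\ell\le-\gamma\nu .$$
By \eqref{eq:Vbounds}, \eqref{eq:W}, \eqref{eq:omega} and the Lipschitz continuity of $\Xi$, there is $C'$ such that $\Delta\le C'\nu$ and $\nu(t_0)\le C'\Delta(t_0)$. This proves \eqref{eq:exp}.

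Every trajectory eventually stays in $B$, so the equilibrium is globally attractive. Since $\Xi(u^*)$ is interior to $B$, \eqref{eq:exp} shows that a trajectory starting close enough to the equilibrium never reaches the boundary of $B$. Hence \eqref{eq:exp} holds for it at all times, and the equilibrium is stable.
\end{IEEEproof}

\begin{remark}\label{rem:ext}
The bound $\kappa$ does not involve $\mu$ or $r$, and the ratio $\theta$ does not involve the plant dynamics. Infeasible references are covered as well. The loops may be ranked in any order, since renumbering them does not change $\mu$ and $L$. The proof applies, with the same constants, if the limits are tightened to any box $U'\subset U$. Some sides of $U'$ may be single points, which corresponds to frozen loops. Finally, $\nu$ is built without using the gains. So the gains may vary continuously in time within the stated bounds, provided that $\gamma(t-t_0)$ is replaced by $\int_{t_0}^t\gamma$ in \eqref{eq:exp}.
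\end{remark}

\subsection{Necessary and sufficient conditions}

\begin{theorem}\label{thm:iff}
For a nonempty compact set $\A\subset\R^{m\times m}$ and a matrix $K$, the following statements are equivalent.
\begin{itemize}
\item[a.] $KA$ is a P-matrix for every $A\in\A$.
\item[b.] $DK$ is a regulating gain for $\A$, for some diagonal matrix $D$ with positive diagonal entries.
\end{itemize}
If they hold, then one can take $D=\diag(1,\theta,\dots,\theta^{m-1})$, with $\theta$ computed from $\M=K\A$. If they fail, then there are a linear admissible plant and a reference $r=G(u_r)$, $u_r\in U$, for which \eqref{eq:cl} has an equilibrium other than $(\Xi(u_r),u_r)$, for every choice of the loop gains.
\end{theorem}

\begin{IEEEproof}
Statement a implies b by Theorem \ref{thm:stab}. Suppose that $M=KA$ is not a P-matrix for some $A\in\A$. Then there is $d\ne0$ such that $d_i(Md)_i\le0$ for all $i$. The plant
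\begin{equation}\label{eq:linplant}
 \dot x=-x+u,\qquad y=Ax
\end{equation}
is admissible. Define a vertex $\bar v$ of $U$ as follows. Put $\bar v_i=a_i$ if $d_i>0$, or if $d_i=0$ and $(Md)_i\le0$. Otherwise put $\bar v_i=b_i$. For small $\varepsilon>0$, the point $u_r=\bar v+\varepsilon d$ is in $U$. Let $r=Au_r$.

At $x=v=\bar v$ we have $e=\varepsilon Md$. Hence $e_i\le0$ where $\bar v_i=a_i$, and $e_i\ge0$ where $\bar v_i=b_i$. So $\dot v=0$ and $u=\bar v$, whatever the loop gains are. Thus $(\bar v,\bar v)$ is an equilibrium different from $(u_r,u_r)$, and b fails.
\end{IEEEproof}

We say that $\A$ has \emph{independent columns} if it consists of all the matrices whose $j$-th column belongs to a given compact set $\A_j\subset\R^m$, $j=1,\dots,m$. The main example is an \emph{interval matrix}
\begin{equation}\label{eq:interval}
 \A=\{A\ :\ |A_{ij}-(A_0)_{ij}|\le R_{ij}\ \text{for all }i,j\}.
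\end{equation}

\begin{corollary}\label{cor:det}
Let $\A$ have independent columns. A regulating gain for $\A$ exists if and only if $\det A$ is nonzero and of one sign on $\A$. In this case, for any $A_0\in\A$,
$$\diag(1,\theta,\dots,\theta^{m-1})\,A_0^{-1}$$
is a regulating gain, where $\theta$ is computed from $\M=A_0^{-1}\A$. In particular, an interval matrix has a regulating gain if and only if it contains no singular matrix.
\end{corollary}

\begin{IEEEproof}
If $K$ is a regulating gain, then $\det K\det A>0$ on $\A$ by Theorem \ref{thm:iff}. For the converse we use the observation of Rohn \cite{Rohn}. Given $A\in\A$ and an index set $J$, let $A^J\in\A$ have the columns of $A$ in the positions from $J$, and the columns of $A_0$ elsewhere. The principal minor of $A_0^{-1}A$ indexed by $J$ equals $\det A^J/\det A_0>0$. So Theorem \ref{thm:iff} applies with $K=A_0^{-1}$. The last claim follows because an interval matrix is a connected set.
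\end{IEEEproof}

\begin{remark}
No other type of controller tolerates more entrywise uncertainty. If $\A$ contains a singular matrix $A$, then the output of the admissible plant \eqref{eq:linplant} is confined to a proper subspace. No controller can then track an open set of references, or reject all small constant output disturbances. We mention that checking whether an interval matrix contains a singular matrix is NP-hard in general \cite{PR}.
\end{remark}

\section{The choice of the gains}\label{sec:gains}

\subsection{Independent loops need separated gains}

The ratio between the largest and the smallest gain in Theorem \ref{thm:iff} is $(21\chi^2)^{m-1}$. The next result shows that the order $\chi^{\Theta(m)}$ is the correct one for independent loops. We write $E_{ij}$ for the matrix units.

\begin{proposition}\label{prop:lower}
Let $m\ge3$ and $c>2$. Let $\A$ consist of the matrices $I+c(E_{ij}+E_{jl}+E_{li})$, where $i,j,l$ are distinct. These are P-matrices, and $\chi\le3c^2$ for $\M=\A$. Every regulating gain $\diag(D_1,\dots,D_m)$ for $\A$ satisfies
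$$\max_iD_i\,/\min_iD_i\ge(c/2)^{3\lfloor(m-1)/2\rfloor}.$$
\end{proposition}

\begin{IEEEproof}
Take such a matrix $A$, take $|d|=1$, and consider the numbers $\sgn(d_h)(Ad)_h$. If $|d_h|=1$ for an index $h$ outside the triple, then one of these numbers is $1$. Otherwise, by symmetry, we may assume that $d_i=1$. If $d_j\ge-1/(2c)$, then row $i$ gives at least $1/2$. If $d_j<-1/(2c)$ and $d_l\le0$, then row $j$ gives at least $1/(2c)$. If $d_l>0$, then row $l$ gives at least $c$. Hence $A$ is a P-matrix, $\mu\ge1/(2c)$ and $\chi\le2c(1+c)\le3c^2$.

Let $D=\diag(D_1,\dots,D_m)$ be a regulating gain. All $D_i>0$ by Theorem \ref{thm:iff}. Take the plant \eqref{eq:linplant}, an interior point $u_r$ and equal loop gains $k$. Near the equilibrium the closed loop is linear, and its eigenvalues are the roots of $s(s+1)+k\sigma(1+\tau_ps)$, where $\sigma$ runs over the eigenvalues of $DA$. One root is $-k\sigma+O(k^2)$, so stability for all small $k$ forces $\operatorname{Re}\sigma\ge0$. Thus
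$$(s+D_i)(s+D_j)(s+D_l)+c^3D_iD_jD_l$$
has no root in the open right half-plane. By the Routh test,
$$c^3D_iD_jD_l\le(D_i+D_j)(D_j+D_l)(D_i+D_l).$$
For $D_i\ge D_j\ge D_l$, the right side is at most $8D_i^2D_j$, so $D_i/D_l\ge(c/2)^3$. Now sort the gains and apply this to the triples $(1,2,3)$, $(3,4,5)$, and so on.
\end{IEEEproof}

\subsection{A nonlinear integrator with a single gain}

In the setting of Corollary \ref{cor:det}, a static nonlinearity makes the separation unnecessary. Assume that $\A$ has independent columns, that the sets $\A_j$ are convex, and that all the matrices in $\A$ are nonsingular. Let $\sigma$ and $\bar\sigma$ be the smallest and the largest singular value occurring in $\A$.

For $h\in\R^m$, let $\phi_j(h)$ be the point of the interval $\{a^\top h:a\in\A_j\}$ that is closest to $0$. The map $\phi:\R^m\to\R^m$ is globally Lipschitz. For \eqref{eq:interval}, $\phi_j(h)$ is $(A_0^\top h)_j$ passed through a dead zone of half-width $\sum_iR_{ij}|h_i|$. Fix $A_0\in\A$ and consider the controller, with state $v\in\R^m$,
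\begin{equation}\label{eq:dz}
 \dot v=k\,\phi\big(r-y-A_0(v-u)\big),\qquad u=\sat(v).
\end{equation}
It combines back-calculation \cite{Fertik} with a common descent direction of the type used by Clarke \cite{Clarke}.

In the next theorem and its proof, we use the Euclidean norm $\|\cdot\|$. We take the constants of Lemma \ref{lem:lag} for this norm, we let $L_g$ be a Lipschitz constant of $g$ on $B$, and we put $\ell=L_g\ell_0$.

\begin{theorem}\label{thm:dz}
Let $\PPP$ be admissible for $\A$ as above, and let $0<k\le\lambda/(3\ell\bar\sigma)$. For every $r\in\R^m$, the system \eqref{eq:P}, \eqref{eq:dz} has a globally asymptotically stable equilibrium, and every trajectory converges to it at the exponential rate $\min\{k\sigma^2/8,\lambda/3\}$. If $r\in G(U)$, then $y(t)\to r$.
\end{theorem}

Appendix \ref{app:B} contains the proof. The number of channels does not appear in the bound on $k$ or in the rate.

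\subsection{A controller without tuning}

We now consider a single plant, and we allow continuous time-varying gains $k_j(t)>0$ such that, as $t\to\infty$,
\begin{equation}\label{eq:vanish}
 k_1\to0,\qquad \frac{k_{j+1}}{k_j}\to0,\qquad \int_0^tk_m\to\infty .
\end{equation}
Such schedules are familiar from stochastic approximation \cite{Borkar}. An example is $k_j(t)=(\ln(t+3))^{-j}$. With $K=I$, this gives independent loops that contain no information about the plant other than the pairing of the inputs and outputs.

\begin{theorem}\label{thm:free}
Fix $\PPP$, $K$ and gains satisfying \eqref{eq:vanish}. The following statements are equivalent.
\begin{itemize}
\item[a.] $KG$ is a P-function on $U$.
\item[b.] For every box $U'\subset U$ used as saturation limits (single-point sides are allowed) and every $u_r\in U'$, all the trajectories of \eqref{eq:cl} with $r=G(u_r)$ converge to $(\Xi(u_r),u_r)$.
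\item[c.] For every such $U'$ and $u_r$, this convergence holds for some positive continuous gains $k_j(t)$.
\end{itemize}
\end{theorem}

The proof is given in Appendix \ref{app:C}. Thus, if suitable gains exist at all, then one fixed schedule works. If $KG'$ is a P-matrix everywhere on $U$, then the logarithmic schedule eventually satisfies the bounds in Theorem \ref{thm:stab}. By Remark \ref{rem:ext}, the tracking error is then $O(\exp(-ct/\ln^mt))$ for some $c>0$.

\section{Examples}\label{sec:ex}

\subsection{A plant for which no constant gain gives contraction}

Take $\dot x=-x+u$ in $\R^2$, with $y=(x_1^2x_2,\,x_1x_2^2)$ and $U=[1,4]^2$. Then
$$G'(u)=\begin{bmatrix}2u_1u_2&u_1^2\\u_2^2&2u_1u_2\end{bmatrix},\qquad\det G'(u)=3u_1^2u_2^2 .$$
This is a P-matrix on $U$, so by Theorem \ref{thm:stab} two independent saturating PI loops regulate the plant globally.

For $t=2+\sqrt3$, the average of $G'(1,t)$ and $G'(t,1)$ has four equal entries, so it is singular. A matrix measure is convex, and it is nonnegative at a singular matrix. Hence there is no constant $K$ and no norm for which the measure of $-KG'$, or of $-G'K$, is negative throughout $U$. The conditions of \cite{Desoer,SP} therefore cannot be met on $U$ with a constant gain.

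\subsection{An interval matrix beyond quadratic methods}

Let $\A$ be given by $A_{11},A_{22}\in[1,9]$, $A_{12}\in[0,9]$ and $A_{21}\in[-9,0]$. Here $\det A\ge1$, so Corollary \ref{cor:det} and Theorem \ref{thm:dz} apply.

We show that there is no matrix $N$ such that $NA$ has a positive definite symmetric part for all $A\in\A$. This excludes monotonicity, and common quadratic Lyapunov functions for $\dot v=-KAv$, for every $K$. Suppose that $N$ exists, and let $J$ be the rotation by $\pi/2$. Since $J^\top\A J=\A$, the matrix $N+J^\top NJ$ has the same property. It is a combination of $I$ and $J$. Testing on $A=I$ and scaling, we may assume that it equals $I+\beta J$. Then $A=\diag(9,1)$ requires $16\beta^2<9$, while $A=I+9E_{12}$ requires $9\beta+1>81/4$. These inequalities are incompatible.

\subsection{Correlated uncertainty}

In Corollary \ref{cor:det}, independence of the columns cannot be replaced by convexity. Let $\A$ be the convex set of the matrices
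$$A=\begin{bmatrix}\alpha_1&0&3-\alpha_1\\-\alpha_2&\alpha_2&3-\alpha_2\\0&-\alpha_3&3-\alpha_3\end{bmatrix},\qquad \sum_i\alpha_i=3,\quad\alpha_i\le2 .$$
We have $\det A=6-3\prod_i(\alpha_i-1)$. The three numbers $\alpha_i-1$ are at most $1$ and have sum $0$, so their product is at most $1/4$. Hence $\det A>0$ on $\A$.

The cross product of the first two columns of $A$ is $(\alpha_2\alpha_3,\alpha_1\alpha_3,\alpha_1\alpha_2)$. At the three permutations of $\alpha=(-1,2,2)$, these vectors add up to $0$. For any $K$, the leading $2\times2$ minor of $KA$ is a linear function of this cross product, so it cannot be positive at all three points. By Theorem \ref{thm:iff}, $\A$ has no regulating gain.

\section{Conclusion}

For stable square nonlinear plants with independent input limits, we have characterized the uncertainty that saturating PI control can tolerate. The exact multivariable counterpart of an increasing steady-state map is the P-property. Under entrywise uncertainty, loss of rank is the only obstruction to global regulation. We have also determined the order of the gain separation that independent loops need, and given a single-gain controller and a tuning-free controller. Exact conditions for input sets other than boxes, and for plants with more inputs than outputs, remain to be found.

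\appendices

\section{Proof of Lemma \ref{lem:lag}}\label{app:A}

Let $\varphi(t,x_0,u)$ be the trajectory of the plant for the constant input $u\in U$. For every $T>0$, the set $\varphi([0,T]\times B\times U)$ is compact, and $f$ is Lipschitz on compact sets. We first find $T$ such that
\begin{equation}\label{eq:half}
 |\varphi(T,x_0,u)-\Xi(u)|\le\tfrac12|x_0-\Xi(u)|\quad\text{on }B\times U .
\end{equation}
The Hurwitz matrices in Assumption \ref{as:1} depend continuously on $u$, and so do the solutions of their Lyapunov equations. Since $U$ is compact, there are $\varepsilon_0,\lambda_0,C_2>0$, independent of $u$, such that $|x_0-\Xi(u)|<\varepsilon_0$ implies
$$|\varphi(t,x_0,u)-\Xi(u)|\le C_2\ee^{-\lambda_0t}|x_0-\Xi(u)|\qquad(t\ge0).$$
For each $(x_0,u)\in B\times U$, the trajectory is in this open ball at some time, and the same time works for all nearby pairs. By compactness, these times can be taken below some $T_1$. Gronwall's inequality gives $C_3$ such that $|\varphi(t,x_0,u)-\Xi(u)|\le C_3|x_0-\Xi(u)|$ for $t\le T_1$. So \eqref{eq:half} holds as soon as $T\ge T_1$ and $C_2C_3\ee^{-\lambda_0(T-T_1)}\le\frac12$.

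Now let $u,v,x$ be as in the lemma, and put $h=|\dot v|+|u-v|$. Take times $t'\le t''\le t'+T$ in $[t_0,t]$. For $s\in[t',t'']$,
$$|u(s)-v(t')|\le h(s)+\int_{t'}^{t''}h .$$
We compare $x(s)$ with $\varphi(s-t',x(t'),v(t'))$ by Gronwall's inequality, and we use that $\Xi$ is Lipschitz. This gives a constant $C_1\ge1$, depending only on $f,B,U,T$, such that
$$\zeta(t'')\le C_1\zeta(t')+C_1\int_{t'}^{t''}h .$$
If $t''=t'+T$, then by \eqref{eq:half} the first $C_1$ can be replaced by $\frac12$. Iterating over consecutive intervals of length $T$, we obtain \eqref{eq:lag} with $\lambda=(\ln2)/T$, $C_0=2C_1$ and $\ell_0=4C_1^2$. \hfill\IEEEQED

\section{Proof of Theorem \ref{thm:dz}}\label{app:B}

The solutions exist for all $t\ge0$, by Assumption \ref{as:2} and because $\phi$ is globally Lipschitz. Define on $\R^m$ the map
$$\tilde G(v)=G(\sat v)+A_0(v-\sat v),$$
which is a normal map in the sense of \cite{Robinson}. Let $v(\cdot)$ be locally Lipschitz and $u=\sat v$. At almost every time, each $\dot u_j$ equals $\dot v_j$ or $0$. Hence
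\begin{equation}\label{eq:chain}
 \frac{\dd}{\dd t}\tilde G(v)=A(t)\dot v,
\end{equation}
where each column of $A(t)$ is the corresponding column of $G'(u)$ or of $A_0$. Thus $A(t)\in\A$. Integrating along segments and using the convexity of $\A$, we get
$$\sigma\|v-v'\|\le\|\tilde G(v)-\tilde G(v')\|\le\bar\sigma\|v-v'\| .$$
So the range of $\tilde G$ is closed, and by invariance of domain it is open. Hence $\tilde G$ is bijective. Let $v^*=\tilde G^{-1}(r)$. Then $(\Xi(\sat v^*),v^*)$ is an equilibrium. If $r=G(u_r)$ with $u_r\in U$, then $v^*=u_r$.

From the definition of $\phi$ and the independence of the columns, for all $h\in\R^m$ and $A\in\A$,
\begin{equation}\label{eq:phi}
\begin{gathered}
 h^\top A\phi(h)\ge\|\phi(h)\|^2,\\
 \|\phi(h)\|=\min_{A'\in\A}\|A'^\top h\|\ge\sigma\|h\| .
\end{gathered}
\end{equation}
Consider a time interval starting at $t_0$ on which $x\in B$. Define $W$ by $\dot W=-\lambda W+\ell\|\dot u\|$ and $W(t_0)=L_gC_0\|x(t_0)-\Xi(u(t_0))\|$. Lemma \ref{lem:lag}, with both of its signals equal to $u$, gives
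$$\|y-G(u)\|\le L_g\|x-\Xi(u)\|\le W .$$
Put $\epsilon=r-\tilde G(v)$. The argument of $\phi$ in \eqref{eq:dz} is $h=\epsilon-(y-G(u))$, so $\|h-\epsilon\|\le W$. Write $\Phi=\|\phi(h)\|$, so that $\|\dot u\|\le k\Phi$. By \eqref{eq:chain}, \eqref{eq:phi} and Young's inequality,
\begin{align*}
 \tfrac{\dd}{\dd t}\|\epsilon\|^2&\le-2k\Phi^2+2k\bar\sigma W\Phi\le-k\Phi^2+k\bar\sigma^2W^2,\\
 \tfrac{\dd}{\dd t}W^2&\le-\lambda W^2+\ell^2k^2\Phi^2/\lambda .
\end{align*}
Let $\alpha=\lambda/(2\ell^2k)$ and $\nu=\|\epsilon\|^2+\alpha W^2$. Since $\Phi^2\ge\sigma^2(\frac12\|\epsilon\|^2-W^2)$ and $\sigma\le\bar\sigma$,
$$\dot\nu\le-\frac{k\sigma^2}4\|\epsilon\|^2-\Big(\alpha\lambda-\frac32k\bar\sigma^2\Big)W^2 .$$
The bound on $k$ means that $\frac32k\bar\sigma^2\le\alpha\lambda/3$. Therefore $\dot\nu\le-\min\{k\sigma^2/4,2\lambda/3\}\nu$.

The distance of $(x,v)$ from the equilibrium is at most a constant times $\sqrt\nu$, and at time $t_0$ the reverse bound also holds. Stability and global attractivity now follow as at the end of the proof of Theorem \ref{thm:stab}. \hfill\IEEEQED

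\section{Proof of Theorem \ref{thm:free}}\label{app:C}

Clearly b implies c. Suppose that a fails. Then there are $\bar v\ne u_r$ in $U$ such that $(u_r-\bar v)_i\,(H(u_r)-H(\bar v))_i\le0$ for all $i$. Let $U'$ be the box with opposite vertices $\bar v$ and $u_r$, and let $r=G(u_r)$. At the state $(\Xi(\bar v),\bar v)$ we have $e=H(u_r)-H(\bar v)$. By (S2) for the box $U'$, this state is an equilibrium for all gains. Hence c fails.

It remains to show that a implies b. We use Lemma \ref{lem:nest} on the box $U'$, where $u^*=u_r$. Fix a trajectory. Since $x$ eventually stays in $B$, the error $e$ is bounded, so $|\dot v_l|\le Ck_l\to0$ for some $C$ and all $l$. By \eqref{eq:uv} and Lemma \ref{lem:lag}, $x-\Xi(v)\to0$.

We prove by induction that $z_j\to0$ for every $j$. Assume this for all $i<j$. At any point where $z_1=\dots=z_{j-1}=0$, we have $p^{j-1}(v)=v$ by Lemma \ref{lem:nest}a. By continuity and compactness, $v-p^{j-1}(v)\to0$ along the trajectory. Hence $e_j-\eta_j\to0$.

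Fix $\varepsilon>0$. On the compact set $\{z_j\ge\varepsilon\}$, the function $s_j\eta_j$ is continuous and negative, so it is at most $-2c$ for some $c>0$. We pass to the time $\tau=\int_0^tk_j$, which tends to infinity. By (S3), for almost all large $\tau$,
\begin{equation}\label{eq:drift}
 z_j\ge\varepsilon\quad\Longrightarrow\quad s_j\frac{\dd v_j}{\dd\tau}\le-c .
\end{equation}
For $l>j$ we have $|\dd v_l/\dd\tau|\le Ck_l/k_j\to0$. The target $q=p_j^j(v)$ is a uniformly continuous function of these slower variables. Put $T=(b_j-a_j)/c$. For all large $\tau_0$, the target therefore stays within $\varepsilon$ of $q_0=q(\tau_0)$ on $[\tau_0,\tau_0+T]$.

On this interval, \eqref{eq:drift} shows that $|v_j-q_0|$ decreases at a rate of at least $c$ whenever it exceeds $2\varepsilon$. So at time $\tau_0+T$ we have $|v_j-q_0|\le2\varepsilon$, and hence $z_j\le3\varepsilon$. This holds for all large $\tau_0$, and $\varepsilon$ is arbitrary. Thus $z_j\to0$, which completes the induction.

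As above, it follows that $v-p^m(v)\to0$. That is, $v\to u_r$, and then $x\to\Xi(u_r)$. \hfill\IEEEQED

\end{document}
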